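\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\usepackage[english]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\mathbf H^2_\C}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\title{Deligne-Mostow lattices with three fold symmetry\\ and convex quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
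The lattices of Deligne and Mostow \cite{DM} in $PU(2,1)$ can be described, following Thurston \cite{Thu}, by cone metrics on the sphere.
For those with three fold symmetry, Pasquinelli \cite{Pas} found a fundamental polyhedron, extending \cite{Par} and \cite{BP}.
We give a short and self-contained proof of her theorem.
We show that the polyhedron is a space of convex Euclidean quadrilaterals, that in angle coordinates it is the union of two truncated simplices, and that its eight side pairings are instances of one move.
The proof needs no analysis of bisector intersections and does not assume discreteness.
\end{abstract}

\section{Introduction}

Fundamental domains are hard to construct in complex hyperbolic geometry, because there are no totally geodesic real hypersurfaces to bound them.

Mostow \cite{Mos80} built such domains for the first non-arithmetic lattices in $PU(2,1)$.
His groups belong to a larger family of monodromy groups, studied in \cite{DM} and \cite{Mos86}, which Thurston \cite{Thu} obtained from flat metrics on the sphere with five cone points.
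When three of the cone angles agree, the lattice is said to have three fold symmetry.
We will consider the 39 such lattices listed in \cite{Pas}; see also the survey \cite{survey}.

Several constructions are known for parts of this list.
Deraux, Falbel and Paupert \cite{DFP}, and later Zhao \cite{Zhao}, gave new domains for some of Mostow's groups.
Parker \cite{Par} treated the Livn\'e lattices using cone metrics, and Boadi and Parker \cite{BP} applied his method to the groups with large phase shift.
Pasquinelli \cite[Theorem 8.1]{Pas} then showed that one polyhedron $D$, with some triples of vertices collapsed, serves for the whole list, and in \cite{Pas2} she extended the construction to two fold symmetry.
Her proof computes the vertices, edges and ridges of $D$ in two systems of coordinates, studies the pairwise intersections of eight bisectors, and applies Poincar\'e's polyhedron theorem.

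In this paper we prove the same theorem by plane geometry.
The starting point is to regard a point of $\hc$ as a quadrilateral with a weight on each side.
There is one move, in which a side jumps over a neighbour, and it changes the length of that side only.
The polyhedron $D$ is the set of quadrilaterals that no jump shortens.
These turn out to be the convex quadrilaterals in which each side is seen, from the two remaining vertices, under an angle smaller than its weight.
The conditions are linear in the angles, so the faces of $D$ and the rule for collapsing vertices can be read off a simplex.

It remains to see that the copies of $D$ fit together.
Away from a union of arcs there are three local pictures to check, each of them planar.
We then pass from local to global by lifting paths that avoid these arcs.
This step covers the compact and the cusped cases together, and it also gives the presentation of the groups.
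The only outside result we use, besides the definition of $\hc$, is the homotopy lifting theorem for local homeomorphisms.

Several ingredients come from earlier work.
The groups and the polyhedron are those of \cite{Pas}.
The comparison of lengths that defines $D$ is a form of \cite[Lemma 7.2]{Pas}, and tessellating around a ridge by sectors, or by the nearest of three lines, is the method of \cite{Par} and \cite{Pas}.
The quadrilateral is suggested by the star unfolding \cite{AO}, by the use of Delaunay triangulations in \cite{Thu}, and by the cell decompositions of moduli spaces in \cite{BE}.
Angle coordinates for Delaunay triangulations are due to Rivin \cite{Riv}.
Our last step adapts the usual proof of Poincar\'e's theorem (see \cite{EP}); a general version with mostly local hypotheses, for compact polyhedra, is in \cite{AGS}.
The contribution here is the description of $D$ by quadrilaterals and the proof that results from it.

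Sections \ref{space} and \ref{list} fix the notation.
Section \ref{quad} introduces quadrilaterals and their moves, and Section \ref{poly} describes the polyhedron.
The theorem is stated and proved in Section \ref{main}, and Section \ref{known} relates our description to the earlier ones.
Numbered references to \cite{Pas} are to its arXiv version.

\section{Complex hyperbolic space}\label{space}

Let $\langle \z,\mathbf w\rangle=\mathbf w^*H\z$ be a Hermitian form of signature $(1,2)$ on $\C^3$.
The complex hyperbolic plane $\hc\subset\C\mathbb P^2$ is the set of lines on which the form is positive (see \cite{Gol}).
The group $PU(H)$ preserves the distance $\varrho$ defined by
\[
\cosh^2\frac{\varrho(\z,\mathbf w)}2=\frac{|\langle\z,\mathbf w\rangle|^2}{\langle\z,\z\rangle\langle\mathbf w,\mathbf w\rangle}.
\]
A fundamental domain for a subgroup is an open set whose translates are pairwise disjoint and whose closed translates cover $\hc$.
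The following lemma will take care of the cusps.

\begin{lemma}\label{height}
Let $\|\cdot\|^2$ be a positive definite Hermitian form on $\C^3$ and put $h(\z)=\|\z\|^2/\langle\z,\z\rangle$.
Then the sets $\{h\le c\}\subset\hc$ are compact and $\log h$ is Lipschitz.
\end{lemma}

\begin{proof}
Choose coordinates with $H=\diag(-1,-1,1)$. The norm $\|\cdot\|$ is comparable to the Euclidean norm $|\cdot|$.
Up to $U(2)\times U(1)$, which preserves $H$ and $|\cdot|$, a point is represented by $\mathbf x=(\sinh r,0,\cosh r)$, and $|\mathbf x|^2=\cosh 2r$.
This gives the first claim.
A unit tangent vector at this point is represented by $\mathbf v/2$, where $\mathbf v=(\alpha\cosh r,\alpha',\alpha\sinh r)$ and $|\alpha|^2+|\alpha'|^2=1$.
The derivative of $\log h$ along it is at most $\|\mathbf v\|/\|\mathbf x\|$ in absolute value, and this is bounded because $|\mathbf v|\le|\mathbf x|$.
\end{proof}

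\section{Mostow lattices with three fold symmetry}\label{list}

In this section we recall the groups and the polyhedron. They depend on a pair $(p,k)$ from the following table.
\begin{center}
\begin{tabular}{|c|l||c|l|}
\hline
$p$ & $k$ & $p$ & $k$\\ \hline
3 & 4, 5, 6, 7, 8, 9, 10, 12 & 8 & 2, 3, 4\\
4 & 3, 4, 5, 6, 8 & 9 & 2, 3, 9/2\\
5 & 2, 5/2, 3, 4, 5 & 10 & 2, 3, 5\\
6 & 2, 3, 4, 6 & 12 & 2, 3, 4\\
7 & 2, 3, 7/2 & 18 & 2, 3\\ \hline
\end{tabular}
\end{center}
Define $l$ and $d$, possibly infinite, by $\frac1l=\frac12-\frac1p-\frac1k$ and $\frac1d=\frac12-\frac3p$.
Throughout the table, $l$ and $d$ are integers whenever they are finite. Put
\[
\theta=\frac{2\pi}p,\qquad \phi=\frac\pi k,\qquad a_0=\frac\pi2+\frac\theta2-\phi,\qquad a=\frac\pi2-\frac\theta2 .
\]
We call $a_0,a,a,a$ the four \emph{weights}. They have the following properties.
\begin{itemize}
\item[(W1)] They are positive, and their sum $2\pi-\theta-\phi$ is larger than $\pi$.
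\item[(W2)] Any two have sum less than $\pi$, since $a_0+a=\pi-\phi$ and $2a=\pi-\theta$.
\item[(W3)] The sums of three are $3a=\pi+\pi/d$ and $a_0+2a=\pi+\pi/l$.
\end{itemize}

Write $\sigma=\sin\phi+\sin(\theta-\phi)=\sin\theta\sin a_0/\sin a$ and $\mathbf n=(\sigma,\sin\phi,\sin(\theta+\phi))^T$.
The form and the generators in \cite{Pas} are
\begin{gather*}
H=\sin\theta\,\diag\Big(-\frac{\sin\phi}{\sigma},\,-1,\,\frac{\sin\phi}{\sin(\theta+\phi)}\Big),\\
R_1=\diag(1,e^{i\theta},1),\qquad A_1=\diag(e^{2i\phi},1,1),\qquad
R_2\z=\z+\frac{z_3-z_1-z_2}{(1-e^{-i\theta})\sin\phi}\,\mathbf n .
\end{gather*}
Let $\Gamma=\langle R_1,R_2,A_1\rangle\subset PU(H)$, $P=R_1R_2$ and $J=PA_1$.
With $\mathbf w=P^{-1}\z$, and both vectors scaled to have last coordinate $1$, the polyhedron is
\begin{equation}\label{D}
D=\left\{\z\in\hc\colon
\begin{array}{ll}
\arg z_1\in(-\phi,0), & \arg z_2\in(0,\theta),\\
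\arg w_1\in(0,\phi), & \arg w_2\in(0,\theta)
\end{array}\right\}.
\end{equation}
For the three pairs where $k$ is not an integer, $p$ is odd, $\phi=\theta$ and $a_0=a$.
Then $\Gamma$ contains $S_1=A_1^{(p+1)/2}=\diag(e^{i\theta},1,1)$, and we put $K=R_1R_2S_1$.

\section{Quadrilaterals and their moves}\label{quad}

\subsection{Jumps}

A \emph{quadrilateral} is a sequence of complex numbers $s_0,s_1,s_2,s_3$ with sum zero, called its sides.
Indices are taken modulo $4$.
The side $s_j$ carries a weight $b_j$, where $(b_0,b_1,b_2,b_3)$ is an ordering of $(a_0,a,a,a)$. Put
\[
\delta_j=s_j+s_{j+1},\qquad \Delta_j=\im(\bar s_js_{j+1}),\qquad
Q=2(\Delta_0+\Delta_2)-\sum_j|s_j|^2\cot b_j .
\]
So $\delta_j$ is a diagonal, and $\Delta_0+\Delta_2=\Delta_1+\Delta_3$ is twice the signed area.

The \emph{forward jump} of $s_0$ and the \emph{backward jump} of $s_1$ replace the pair $(s_0,s_1)$ by
\[
(e^{-2ib_0}s_1,\ \delta_0-e^{-2ib_0}s_1)\qquad\text{and}\qquad(\delta_0-e^{2ib_1}s_0,\ e^{2ib_1}s_0)
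\]
respectively. In both cases we think of the two sides as having changed places, taking their weights with them.
The two operations are inverse to each other.
Applying them to all consecutive pairs gives eight jumps.
We will measure their effect with
\begin{equation}\label{lambda}
\begin{aligned}
\lambda_j^+&=\frac{\im(e^{ib_j}\delta_j\bar s_{j+1})}{\sin b_j}=\re(\delta_j\bar s_{j+1})-\Delta_j\cot b_j,\\
\lambda_j^-&=\frac{\im(e^{ib_j}s_{j-1}\bar\delta_{j-1})}{\sin b_j}=\re(\delta_{j-1}\bar s_{j-1})-\Delta_{j-1}\cot b_j .
\end{aligned}
\end{equation}
To the pair $(s_j,s_{j+1})$ we also attach
\[
\omega_j=\pi-b_j-b_{j+1}\in\{\theta,\phi\},\qquad \xi_j=\frac{\sin b_{j+1}}{\sin\omega_j}\,\delta_j-e^{-ib_j}s_{j+1}.
\]

\begin{lemma}\label{jumps}
\begin{enumerate}
\item The forward and backward jumps of $s_j$ add $4\lambda_j^+\sin^2b_j$ and $4\lambda_j^-\sin^2b_j$, respectively, to its squared length. The other sides keep their lengths.
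\item Three forward jumps of the same side multiply all sides by one unit complex number and restore their cyclic order.
\item The forward jump of $s_j$ fixes $\delta_j$ and multiplies $\xi_j$ by $e^{i\omega_j}$. Moreover,
\[
\lambda_j^+\sin b_j=\im(\xi_j\bar\delta_j),\qquad \lambda_{j+1}^-\sin b_{j+1}=-\im(e^{-i\omega_j}\xi_j\bar\delta_j),
\]
so these two numbers are positive exactly when $\arg(\xi_j/\delta_j)\in(0,\omega_j)$.
\item Jumps preserve $Q$, and
\[
Q=(\cot\omega_0+\cot\omega_2)|\delta_0|^2-(\cot b_0+\cot b_1)|\xi_0|^2-(\cot b_2+\cot b_3)|\xi_2|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $j=0$. For the first part,
\[
|\delta_0-e^{-2ib_0}s_1|^2-|\delta_0-s_1|^2=2\re\big((1-e^{2ib_0})\delta_0\bar s_1\big)=4\sin b_0\im(e^{ib_0}\delta_0\bar s_1),
\]
and the backward jump is similar.
Three forward jumps of $s_0$ multiply each other side by $e^{-2ib_0}$. The sum remains zero, so the same happens to $s_0$.

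From $\sin\omega_0=e^{ib_0}\sin b_1+e^{-ib_1}\sin b_0$ we get
\begin{equation}\label{sxi}
s_0=e^{-ib_1}\frac{\sin b_0}{\sin\omega_0}\delta_0+e^{ib_0}\xi_0,\qquad
s_1=e^{ib_0}\frac{\sin b_1}{\sin\omega_0}\delta_0-e^{ib_0}\xi_0 .
\end{equation}
After the forward jump the second side is $e^{ib_1}\frac{\sin b_0}{\sin\omega_0}\delta_0+e^{-ib_0}\xi_0$ and the weights are exchanged.
Hence the new value of $\xi_0$ is $-e^{-i(b_0+b_1)}\xi_0=e^{i\omega_0}\xi_0$.
Substituting \eqref{sxi} in \eqref{lambda} completes the third part. The same substitution gives
\[
2\Delta_0-|s_0|^2\cot b_0-|s_1|^2\cot b_1=|\delta_0|^2\cot\omega_0-(\cot b_0+\cot b_1)|\xi_0|^2 .
\]
Adding the corresponding identity for $(s_2,s_3)$ gives the formula for $Q$, which is unchanged by jumps in these pairs.
Since $Q$ is invariant under cyclic renumbering, the other jumps preserve it too.
\end{proof}

\subsection{Complex hyperbolic space as a space of quadrilaterals}

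For $\z\in\C^3$ put $u=z_3/\sin(\theta+\phi)$, and let $F(\z)$ be the quadrilateral with weights $(a_0,a,a,a)$ and sides
\begin{equation}\label{F}
\begin{aligned}
s_0&=\sigma u-z_1, & s_1&=z_1-e^{-i\phi}u\sin\theta,\\
s_2&=e^{-i\theta}z_2-u\sin\phi,\qquad & s_3&=e^{-i\theta}(u\sin\phi-z_2).
\end{aligned}
\end{equation}
Then $\delta_0=-\delta_2=(1-e^{-i\theta})u\sin\phi$. Setting $\kappa=\frac{\sin\theta\sin\phi}{\sin a\sin(\theta+\phi)}>0$, we have
\begin{equation}\label{Fxi}
\delta_0=e^{ia}\kappa z_3,\qquad \xi_0=e^{ia}e^{i\phi}z_1,\qquad \xi_2=-e^{ia}z_2 .
\end{equation}
So $F$ is a linear isomorphism onto the space of quadrilaterals with these weights, and Lemma \ref{jumps}(4) gives
\[
Q(F(\z))\sin^2a=\langle\z,\z\rangle .
\]
Thus $\hc$ is the space of similarity classes of quadrilaterals with $Q>0$.

\begin{defin}
A \emph{frame} is a quadrilateral, with linear forms on $\C^3$ as sides, obtained from $F$ by a sequence of jumps.
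We identify frames that differ by a unit complex factor or a cyclic renumbering.
If $k$ is an integer, the side $s_0$ of $F$ is marked, it keeps its mark through all jumps, and identifications must respect the mark.
If $k$ is not an integer, the weights are all equal and no side is marked.
For a frame $f$, let $D(f)\subset\hc$ be the open set on which its eight functions $\lambda_j^\pm$ are positive.
\end{defin}

We write $Fg$ for $F\circ g$. Note that jumps commute with composition on the right.

\begin{prop}\label{dictionary}
The eight jumps take $F$ to the frames $Fg$, with $g$ as follows.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
side & $s_0$ & $s_1$ & $s_2$ & $s_3$\\ \hline
forward & $J$ & $R_2$ & $R_1$ & $P^{-1}$\\
backward & $J^{-1}$ & $P$ & $R_2^{-1}$ & $R_1^{-1}$\\ \hline
\end{tabular}
\end{center}
The frames are exactly the $Fg$ with $g\in\Gamma$, and $D(Fg)=g^{-1}D$.
If $k$ is an integer, then $Fg=F$ only for $g=1$.
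Otherwise $K$ has order $4$, and $Fg=F$ exactly for $g\in\langle K\rangle$.
\end{prop}

\begin{proof}
We keep the mark during the computation, whatever the value of $k$.
By \eqref{Fxi} and Lemma \ref{jumps}(3), $FR_1$ is the forward jump of $s_2$, and $FA_1$ is the result of two forward jumps in the pair $(s_0,s_1)$.
Next, $s_0(\mathbf n)=s_3(\mathbf n)=0$ and $s_1(\mathbf n)=(1-e^{-i\theta})\sin\phi$. So $R_2$ preserves $s_0$ and $s_3$, while
\[
s_1(R_2\z)=s_1(\z)+z_3-z_1-z_2=e^{i\theta}u\sin\phi-z_2=e^{-2ia}s_2(\z).
\]
Hence $FR_2$ is the forward jump of $s_1$.
It follows that $FP=FR_1R_2$ is obtained by two forward jumps of $s_1$, which by Lemma \ref{jumps}(2) amount to one backward jump.
In $FJ=FPA_1$ this backward jump cancels one of the two jumps made by $A_1$.
The other four entries are the inverse moves.
The elements in the table generate $\Gamma$, so the frames are the $Fg$.

By \eqref{Fxi}, with $z_3=1$ we have $\xi_0/\delta_0=e^{i\phi}z_1/\kappa$ and $\xi_2/\delta_2=z_2/\kappa$.
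The quadrilateral $F(\mathbf w)=FP^{-1}(\z)$ comes from $F(\z)$ by the forward jump of $s_3$, which leaves the pair $(s_1,s_2)$ alone and multiplies $\xi_3$ by $e^{i\phi}$.
Hence, with $w_3=1$, we have $\xi_1/\delta_1=w_2/\kappa$ and $\xi_3/\delta_3=w_1/\kappa$.
By Lemma \ref{jumps}(3), the conditions in \eqref{D} say that all $\lambda_j^\pm$ are positive. So $D(F)=D$ and $D(Fg)=g^{-1}D$.

Finally, the sides span the dual of $\C^3$, so an element of $\Gamma$ fixing $F$ is determined by the cyclic permutation it induces on them.
If there is a mark, this permutation is trivial.
If there is none, $FS_1$ is the forward jump of $s_0$ and $FK$ is the result of three such jumps.
Its sides are therefore $e^{-2ia}(s_1,s_2,s_3,s_0)$.
\end{proof}

\section{The polyhedron}\label{poly}

In this section we determine the shape of $D(f)$ for any frame $f$.
We number the sides of $f$ and identify a point $x\in\C\mathbb P^2$ with the similarity class of $f(x)$.
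The notation $\overline{D(f)}$ means the closure in $\hc$.

\subsection{Useful identities}

Put $\chi=\im(s_0\bar s_1s_2\bar s_3)$. Shifting the indices by one changes the sign of $\chi$.

\begin{lemma}
Every quadrilateral satisfies
\begin{equation}\label{ptolemy}
\Delta_j\lambda_j^--\Delta_{j-1}\lambda_j^+=(-1)^j\chi .
\end{equation}
If $\Delta_0\Delta_2\ne0$, then also
\begin{equation}\label{area}
Q=\frac{|s_0|^2\lambda_0^++|s_1|^2\lambda_1^-}{\Delta_0}+\frac{|s_2|^2\lambda_2^++|s_3|^2\lambda_3^-}{\Delta_2}+\frac{|\delta_0|^2\chi}{\Delta_0\Delta_2}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=0$ the cotangents cancel in \eqref{ptolemy}, and the left side is $\im(\bar\delta_0s_1\cdot s_3\bar\delta_3)$.
This equals $\chi$, because $\delta_0\delta_3=s_1s_3-s_0s_2$.
For \eqref{area}, use
\[
2\Delta_0^2=|s_0|^2\re(\delta_0\bar s_1)+|s_1|^2\re(\delta_0\bar s_0)-|\delta_0|^2\re(\bar s_0s_1),
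\]
the same identity for $\Delta_2$, and $\chi=-\Delta_2\re(\bar s_0s_1)-\Delta_0\re(\bar s_2s_3)$.
\end{proof}

\subsection{Angle coordinates}

Consider the convex polytope
\[
T=\{\beta\in\R^4\colon 0\le\beta_j\le b_j,\ \ \beta_0+\beta_1+\beta_2+\beta_3\ge\pi\}.
\]
It has non-empty interior by (W1). By (W2), the sum of any two coordinates of a point of $T$ lies in $(0,\pi)$.
For $\beta\in T$, let $q^+(\beta)$ be the quadrilateral with sides
\begin{equation}\label{qplus}
\frac{e^{-i\beta_1}\sin\beta_0}{\sin(\beta_0+\beta_1)},\quad
\frac{e^{i\beta_0}\sin\beta_1}{\sin(\beta_0+\beta_1)},\quad
-\frac{e^{-i\beta_3}\sin\beta_2}{\sin(\beta_2+\beta_3)},\quad
-\frac{e^{i\beta_2}\sin\beta_3}{\sin(\beta_2+\beta_3)} .
\end{equation}
It consists of two triangles glued along the diagonal $\delta_0=1$, and $\beta_j$ is the angle opposite $s_j$ in its triangle.
Define $q^-(\beta)$ in the same way with the other diagonal, that is, with all indices shifted by one.
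When $\sum\beta_j=\pi$, both are the quadrilateral inscribed in a circle with central angles $2\beta_j$.
For $q^+(\beta)$ we have
\begin{equation}\label{signs}
\begin{gathered}
\lambda_0^+\sin b_0=|s_1|\sin(b_0-\beta_0),\qquad \lambda_1^-\sin b_1=|s_0|\sin(b_1-\beta_1),\\
\chi=-|s_0s_1s_2s_3|\sin(\beta_0+\beta_1+\beta_2+\beta_3),
\end{gathered}
\end{equation}
with similar formulae for $\lambda_2^+$ and $\lambda_3^-$.
We call a quadrilateral \emph{strictly convex} if all $\Delta_j$ are positive.

\begin{prop}\label{shape}
The set $D(f)$ consists of the $q^\pm(\beta)$ with $\beta\in T$ and $0<\beta_j<b_j$ for all $j$.
It is connected, and its closure in $\C\mathbb P^2$ is $q^+(T)\cup q^-(T)$.
This closure contains every strictly convex quadrilateral with all $\lambda_j^\pm\ge0$.
\end{prop}

\begin{proof}
Let $\beta\in T$ have positive coordinates.
The interior angles of $q^+(\beta)$ are $\pi-\beta_0-\beta_1$, $\beta_0+\beta_3$, $\pi-\beta_2-\beta_3$ and $\beta_1+\beta_2$, so it is strictly convex.
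If all $\beta_j<b_j$, then \eqref{signs} shows that $\lambda_0^+,\lambda_1^-,\lambda_2^+,\lambda_3^-$ are positive and $\chi\ge0$.
The other four $\lambda_j^\pm$ are positive by \eqref{ptolemy}, and $Q>0$ by \eqref{area}.
So $q^+(\beta)\in D(f)$, and likewise for $q^-$.

Conversely, suppose that $\Delta_0,\Delta_2>0$, that $\chi\ge0$ and that all $\lambda_j^\pm\ge0$.
Up to similarity the sides have the form \eqref{qplus} with positive angles, and \eqref{signs} shows that $\beta\in T$.
If the $\lambda_j^\pm$ are positive, then $\beta_j<b_j$.
Since we can always arrange $\chi\ge0$ by shifting the indices, it remains to prove that the points of $D(f)$ are strictly convex.

Take a point of $D(f)$ with $\chi\ne0$, say $\chi>0$.
If $\Delta_0\le0$ or $\Delta_2\le0$, then \eqref{ptolemy} forces $\Delta_1<0$ and $\Delta_3<0$.
All three terms of \eqref{area}, written with shifted indices, are then negative, which contradicts $Q>0$.
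So $\Delta_0,\Delta_2>0$, the point is some $q^+(\beta)$ with positive angles, and it is strictly convex.
Such points are dense in $D(f)$, so $\Delta_j\ge0$ on this open set.
As $\Delta_j$ changes sign near each of its zeros, it is positive there.

We have written $D(f)$ as the union of two continuous images of a convex set, which meet where $\sum\beta_j=\pi$.
This convex set is dense in the compact set $T$, so connectedness and the description of the closure follow.
\end{proof}

If $\beta_0=0$, then $q^+(\beta)$ does not depend on $\beta_1$, and we may decrease $\beta_1$ until $\sum\beta_j=\pi$.
The same applies to the other indices and to $q^-$. So each point of the closure is of exactly one of two kinds:
\begin{itemize}
\item \emph{inscribed}: $q^+(\beta)=q^-(\beta)$ with $\sum\beta_j=\pi$, where one side may vanish;
\item \emph{non-inscribed}: $q^+(\beta)$ or $q^-(\beta)$ with $\sum\beta_j>\pi$ and all $\beta_j>0$.
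\end{itemize}
With this convention the point determines $\beta$, and in the second case the sign of $\chi$ determines the diagonal.

\subsection{Sides}

We say that a jump of $f$ is \emph{level} at $x$ if its function $\lambda_j^\pm$ vanishes at $x$.
The inverse jump is then level too.

\begin{lemma}\label{level}
Let $x\in\overline{D(f)}$ have angles $\beta$.
\begin{enumerate}
\item If $x$ is non-inscribed, the jump of $s_j$ over a neighbour $s_r$ is level exactly when they belong to the same triangle and $\beta_j=b_j$.
\item If $x$ is inscribed, it is level exactly when $\beta_j=b_j$ or $\beta_r=0$.
\end{enumerate}
If the jump is level and leads to $f'$, then $x\in\overline{D(f')}$, and $f'(x)$ is the quadrilateral of the same kind, on the same diagonal, with $\beta_j$ and $\beta_r$ interchanged.
\end{lemma}

\begin{proof}
For jumps within a triangle the criterion is \eqref{signs}.
In the inscribed case every jump is of this form, for one of the two diagonals.
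In the non-inscribed case, \eqref{ptolemy} shows that the four remaining $\lambda_j^\pm$ are positive.
If $\beta_0=b_0$ or $s_1=0$ in \eqref{qplus}, the forward jump of $s_0$ replaces $(s_0,s_1)$ by $(\bar s_1,\bar s_0)$, which interchanges $\beta_0$ and $\beta_1$.
The other jumps behave in the same way.
\end{proof}

For $x\in\overline{D(f)}$, we call the set of frames reached from $f$ by jumps level at $x$ a \emph{star at $x$}.
By the lemma, the stars at $x$ partition the frames $f$ with $x\in\overline{D(f)}$.
Moreover, as $f'$ runs through a star, the quadrilateral $f'(x)$ takes only finitely many shapes.
If $x\in D(f)$, the star containing $f$ is $\{f\}$.

\subsection{Vertices}\label{vertices}

Now take $f=F$. The polytope $T$ is a simplex, with apex $(a_0,a,a,a)$ and base in $\sum\beta_j=\pi$, cut by the inequalities $\beta_j\ge0$.
By (W3), the $j$-th corner of the base has $\beta_j=-\pi/d$ if $j=0$ and $\beta_j=-\pi/l$ otherwise, and its other angles equal their weights.
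So this corner is cut off exactly when $d$, respectively $l$, is positive and finite.
The cuts do not meet, since two angles cannot vanish together.

Let $W$ be the resulting base, a tetrahedron with some corners truncated.
By the previous subsections, the closure of $D$ is the disjoint union of one copy of each open face of $W$ and two copies of each open face of $T$ whose closure contains the apex.
These are the facets of $D$.
In particular its vertices are those of $W$ and the two images of the apex.
The latter are $\z_1$, where $z_1=z_2=0$, and $\z_2$, where $w_1=w_2=0$.
A truncated corner contributes three vertices and any other corner contributes one:
\begin{center}\small
\begin{tabular}{|c|lll|l|}
\hline
$j$ & \multicolumn{3}{c|}{truncated corner} & otherwise\\ \hline
0 & $\z_3=(0,\theta,a,a)$ & $\z_4=(0,a,a,\theta)$ & $\z_5=(0,a,\theta,a)$ & $(-\pi/d,a,a,a)$\\
1 & $\z_6=(\theta,0,a,a)$ & $\z_7=(a_0,0,a,\phi)$ & $\z_8=(a_0,0,\phi,a)$ & $(a_0,-\pi/l,a,a)$\\
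3 & $\z_9=(a_0,a,\phi,0)$ & $\z_{10}=(\theta,a,a,0)$ & $\z_{11}=(a_0,\phi,a,0)$ & $(a_0,a,a,-\pi/l)$\\
2 & $\z_{12}=(a_0,a,0,\phi)$ & $\z_{13}=(\theta,a,0,a)$ & $\z_{14}=(a_0,\phi,0,a)$ & $(a_0,a,-\pi/l,a)$\\ \hline
\end{tabular}
\end{center}
The numbering is that of \cite[Section 7.1]{Pas}. One recovers the coordinates given there by inserting \eqref{qplus} into the following consequence of \eqref{F}:
\[
z_1=\frac{\sigma-(1-e^{-i\theta})\sin\phi\cdot s_0/\delta_0}{\sin(\theta+\phi)},\qquad
z_2=\frac{\sin\phi\,\big(1+(1-e^{i\theta})s_3/\delta_0\big)}{\sin(\theta+\phi)} .
\]

By \eqref{area}, $Q>0$ at non-inscribed points, and on $W$ it is a positive multiple of $\sum\sin\beta_j\sin(b_j-\beta_j)/\sin b_j$.
This vanishes only if one angle is zero and the other three equal their weights.
So the closure of $D$ meets $\partial\hc$ only at the corners for which $d$ or $l$ is infinite.

\section{Main theorem}\label{main}

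We can now state Pasquinelli's theorem.

\begin{theo}\label{mainthm}
Let $(p,k)$ be one of the 39 pairs of Section \ref{list}. Then $\Gamma$ is discrete and the translates of $\overline D$ cover $\hc$.
If $k$ is an integer, $D$ is a fundamental domain for $\Gamma$.
If it is not, $K$ preserves $D$ and $gD\cap D=\emptyset$ for all $g\in\Gamma\setminus\langle K\rangle$.
The vertices of $D$ are $\z_1,\dots,\z_{14}$, except that each triple listed below collapses to one vertex.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$p$ & $k$ & collapsed triples\\ \hline
$p\le6$ & $k\le 2p/(p-2)$ & $\z_3\z_4\z_5$,\ \ $\z_6\z_7\z_8$,\ \ $\z_9\z_{10}\z_{11}$,\ \ $\z_{12}\z_{13}\z_{14}$\\
$p\le6$ & $k>2p/(p-2)$ & $\z_3\z_4\z_5$\\
$p>6$ & $k\le 2p/(p-2)$ & $\z_6\z_7\z_8$,\ \ $\z_9\z_{10}\z_{11}$,\ \ $\z_{12}\z_{13}\z_{14}$\\
$p>6$ & $k>2p/(p-2)$ & none\\ \hline
\end{tabular}
\end{center}
\end{theo}

\begin{rk}
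For $(5,5/2)$, $(7,7/2)$ and $(9,9/2)$, the set $D$ is thus a fundamental domain for the cosets of $\langle K\rangle$, which is the sense in which \cite[Section 8.4]{Pas} treats these cases.
No more is true, since $K\in\Gamma$.
As $K$ permutes the sides cyclically, the part of $D$ where $s_0$ is strictly the shortest side is a fundamental domain in the usual sense.
\end{rk}

The same argument will give the presentation in \cite[Theorem 8.3]{Pas}.

\begin{theo}\label{presentation}
If $k$ is an integer, then
\[
\Gamma=\left\langle J,P,R_1,R_2\colon
\begin{array}{l}
J^3=R_1^p=R_2^p=(P^{-1}J)^k=P^{3d}=(R_2R_1J)^l=1,\\
P=R_1R_2,\quad R_2=PR_1P^{-1}=JR_1J^{-1}
\end{array}\right\rangle,
\]
where the relations involving $d$ and $l$ are present only when these are positive and finite.
\end{theo}

The statement about vertices was proved in Section \ref{vertices}, since $1/d>0$ means $p>6$ and $1/l>0$ means $k>2p/(p-2)$.
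By Proposition \ref{dictionary}, the rest of Theorem \ref{mainthm} follows once we show that the sets $D(f)$ are pairwise disjoint and that their closures cover $\hc$.
Discreteness is then a consequence, because $D$ is open and non-empty and the stabiliser of $F$ is finite.

\subsection{Local tessellation}

Let $Z\subset\hc$ be the set of points which, for some frame, are inscribed and have $\beta_j\in\{0,b_j\}$ for at least two indices.
It is a countable union of smooth arcs and points. We do not need to know that it is closed.

\begin{prop}\label{local}
Let $C$ be a star at a point $x\notin Z$. Then $C$ is finite, and for every $y$ in some neighbourhood $U$ of $x$ the set
\[
C_y=\{f\in C\colon y\in\overline{D(f)}\}
\]
is a single star at $y$.
\end{prop}

\begin{proof}
In each of the three cases below, Lemma \ref{level} lists the members of $C$, and we will find that there are finitely many.
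We take $U$ so small that those of their functions $\lambda_j^\pm$ and $\Delta_j$ which are positive at $x$ stay positive on $U$.
A jump from $C$ that is level at a point of $U$ then stays in $C$.
So it suffices to show that $C_y$ is non-empty and is connected by jumps level at $y$.
In the first two cases the quadrilaterals are strictly convex on $U$, so by Proposition \ref{shape} membership of $C_y$ just means that all $\lambda_j^\pm(y)\ge0$.
Fix $f\in C$.

\emph{Case 1: $x$ is non-inscribed.}
Level jumps take place within the two triangles, and jumps in different triangles commute.
Consider one triangle, with its data $\xi,\delta,\omega$.
The number $N=2\pi/\omega$ is $p$ or $2k$, so it is an integer, and it is even if the triangle contains a marked side.
By Lemma \ref{jumps}(3), $N$ forward jumps restore the frame.
After $n$ of them, the two inequalities for this triangle say that $\xi/\delta$ lies in the closed sector
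\[
-n\omega\le\arg(\xi/\delta)\le(1-n)\omega .
\]
These $N$ sectors tile $\C$, and the jump between consecutive sectors is level on their common ray.
So the members of $C$ are given by choosing, for each triangle, a sector containing the value of $\xi/\delta$ at $x$.
For $y$ near $x$, the sectors containing the values at $y$ are among these, and they give the members of $C_y$.
The claim follows.

\emph{Case 2: $x$ is inscribed and no side vanishes.}
At most one index has $\beta_j=b_j$. If there is none, $C=\{f\}$ and $x\in D(f)$.
Otherwise only the side $s_j$ has level jumps.
By Lemma \ref{jumps}(2), $C$ consists of three frames, any two of which differ by a jump of that side.
By Lemma \ref{jumps}(1), $C_y$ consists of those in which the side is shortest at $y$.
This set is non-empty and the jumps between its members are level at $y$.

\emph{Case 3: a side vanishes at $x$.}
Renumber so that it is $s_0$. The others form a triangle with angles $0<\beta_j<b_j$.
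In particular $b_1+b_2+b_3>\pi$, so by (W3) this sum is $\pi+\pi/N$, where $N\in\{d,l\}$ is a positive integer.
By (W2), $N>2$.

The only level jumps are those over the vanishing side, and at $x$ they do not alter the triangle.
So $C$ consists of the frames $f_n$, $n\in\mathbb Z$, where $f_0=f$ and $f_{n+1}$ comes from $f_n$ by the backward jump of the side $t_n$ that follows the vanishing side.
Let $c_n$ be the weight of $t_n$ and $\gamma_n$ its angle at $x$. Both sequences have period $3$.
The vanishing side of $f_n$ is $\epsilon_ns_0$, where $\epsilon_0=1$ and $\epsilon_{n+1}=e^{2ic_n}\epsilon_n$.

Three consecutive jumps act on quadrilaterals by a linear map which is the identity on the hyperplane $s_0=0$ and multiplies the coordinate $s_0$ by $e^{2\pi i/N}\ne1$.
This map has order $N$, so all our sequences have period $3N$.

By \eqref{lambda}, the function $\lambda$ of the jump from $f_n$ to $f_{n+1}$ is a positive multiple of
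\[
\im(s_0\bar\rho_n),\qquad\text{where}\quad\rho_n=e^{-ic_n}(s_0+\bar\epsilon_nt_n).
\]
At $x$ the $t_n$ run through the sides of the triangle, so $\arg(t_{n+1}/t_n)=\gamma_n+\gamma_{n+1}$ and
\[
\arg(\rho_{n+1}/\rho_n)=-(c_n-\gamma_n)-(c_{n+1}-\gamma_{n+1})\in(-\pi,0).
\]
Three consecutive values add up to $-2\pi/N$.
Hence $\rho_0,\rho_1,\dots,\rho_{3N}=\rho_0$ turn exactly once around the origin, in steps smaller than $\pi$, and by continuity this remains true at $y$ near $x$.

Now $y\in D(f_n)$ exactly when $s_0(y)$ lies in the open sector between $\rho_n(y)$ and $\rho_{n-1}(y)$.
Since the functions $s_0/\rho_n$ are open maps near $x$, the closure of $D(f_n)$ corresponds to the closed sector.
These sectors tile $\C$ and the jumps are level on their common rays, so the claim follows as in Case 1.
\end{proof}

\subsection{Lifting paths}

Let $X$ be the set of pairs $(x,C)$, where $x\in\hc\setminus Z$ and $C$ is a star at $x$.
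As basic neighbourhoods of $(x,C)$ we take the sets $\{(y,C_y)\colon y\in U\setminus Z\}$, for small open $U\ni x$.
They are compatible, because $(C_y)_{y'}=C_{y'}$ for $y'$ near $y$.
The projection $X\to\hc\setminus Z$ is a local homeomorphism, and $X$ is Hausdorff because different stars at a point are disjoint.
In particular a path has at most one lift with a given initial point.

Segments and polygonal paths will be taken in the chart $z_3=1$, where $\hc$ is a convex open subset of $\R^4$.

\begin{lemma}\label{lift}
Let $\gamma\colon[0,1]\to\hc$ be a segment, and let $(\gamma(t),C(t))$ be a lift to $X$ defined for $0\le t<1$.
Then there is a star $C$ at $y=\gamma(1)$ such that $C(t)\subset C$ for all $t$ close to $1$.
Consequently, every polygonal path in $\hc\setminus Z$ can be lifted, starting from any point of $X$ above its origin.
\end{lemma}

\begin{proof}
For a frame $f$ put $h_f(\z)=\sum|s_j(\z)|^2/\langle\z,\z\rangle$, so that $h_{Fg}=h_F\circ g$.
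By Lemma \ref{height}, the functions $\log h_f$ have a common Lipschitz constant.
Level jumps preserve lengths, so $v(t)=\log h_f(\gamma(t))$ does not depend on the choice of $f\in C(t)$.
For $t'$ near $t$ we have $C(t')\subset C(t)$, so one frame computes both $v(t)$ and $v(t')$.
Hence $v$ is Lipschitz, and therefore bounded.

Choose $t_n\to1$ and $Fg_n\in C(t_n)$.
The points $g_n\gamma(t_n)$ lie in $\overline D$, and $h_F$ is bounded on them.
Passing to a subsequence, they converge to some $x_0\in\overline D$. Then $g_ny\to x_0$ as well.

Let $E$ be the set of points $gx_0$, where $Fg$ runs through the star at $x_0$ containing $F$.
It is finite by Lemma \ref{level}.
Choose $\epsilon>0$ so that distinct points of $E$ are more than $\epsilon$ apart, and so that any $\lambda_j^\pm$ of $F$ which is non-zero at a point of $E$ has no zero within $2\epsilon$ of that point.
Fix $n$ such that $x=g_n^{-1}x_0$ and all $\gamma(t)$ with $t\ge t_n$ are at distance less than $\epsilon$ from $y$.
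Let $C$ be the star at $x$ containing $Fg_n$.

If $Fg\in C$, then $gx\in E$.
So a jump from $C$ that is level at $\gamma(t)$, with $t\ge t_n$, is also level at $x$.
Thus $C(t)$ is contained in $C$ as soon as it meets $C$.
This condition is locally constant in $t$ and holds at $t_n$, so it holds on $[t_n,1)$.
In particular $g_rx\in E$ for $r\ge n$. But
\[
\lim_{r\to\infty}\varrho(g_rx,x_0)=\lim_{r\to\infty}\varrho(g_rx,g_ry)=\varrho(x,y)<\epsilon .
\]
Hence $g_rx=x_0$ for large $r$, the limit is zero, and $x=y$. This proves the first claim.

If $y\notin Z$, Proposition \ref{local} gives $C(t)=C_{\gamma(t)}$ for $t$ near $1$, so the lift extends to $t=1$.
Since lifts can always be continued locally, the second claim follows.
\end{proof}

\subsection{Proof of the main theorem}

We will use the following standard result \cite[Theorem 4.10]{For}.
Let $X\to B$ be a local homeomorphism of Hausdorff spaces.
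If every path in a homotopy with fixed endpoints in $B$ has a lift starting at a given point of $X$, then all these lifts end at the same point.

We also need some general position.
The union of the lines joining a fixed point, or the points of a fixed polygonal path, to other points of $Z$ is a countable union of smooth images of manifolds of dimension at most $3$. It therefore has measure zero. This has three consequences.
\begin{itemize}
\item[(G1)] Every point is the end of a segment that otherwise avoids $Z$.
\item[(G2)] If $U$ is open and connected, any two points of $U\setminus Z$ are joined by a polygonal path in $U\setminus Z$.
\item[(G3)] For each polygonal path in $\hc\setminus Z$ there is a point $o\in\hc$ such that all segments from the path to $o$ avoid $Z$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $y\in\hc$. By (G1) and (G2), it is the end of a polygonal path which starts in $D$ and avoids $Z$, except perhaps at $y$.
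Lifting this path, Lemma \ref{lift} provides a star at $y$. So $y$ lies in some $\overline{D(f)}$, and the closures cover.

Next we show that any two points of $X$ of the form $(y,\{f\})$ and $(y',\{f'\})$, with $y\in D(f)$ and $y'\in D(f')$, are joined by the lift of a polygonal path.
For $f=f'$ this follows from (G2), since $D(f)$ is connected.
Suppose that $f$ and $f'$ differ by a jump.
By Lemma \ref{level}, this jump is level on a three-dimensional family of points of $\overline{D(f)}$, so it is level at some $x\in\overline{D(f)}\setminus Z$.
The star at $x$ containing $f$ also contains $f'$.
Apply (G2) in a small ball around $x$, which meets both $D(f)$ and $D(f')$, and lift the path by Proposition \ref{local}.
The general case follows because any two frames are connected by jumps.

Finally, suppose that $D(f)$ and $D(f')$ meet. Their intersection is open, so it contains a point $y\notin Z$.
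Join $(y,\{f\})$ to $(y,\{f'\})$ by the lift of a polygonal loop $\gamma$, and choose $o$ as in (G3).
Consider the paths that follow $\gamma$ up to time $t$ and then go straight to $o$.
They form a homotopy in $\hc\setminus Z$, and each has a lift starting at $(y,\{f\})$, so these lifts have the same endpoint.
Comparing $t=0$ and $t=1$, the lifts of the segment from $y$ to $o$ that start at $(y,\{f\})$ and at $(y,\{f'\})$ end together.
By uniqueness of lifts, $f=f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
In the proof of Proposition \ref{local} we used the fact that certain circuits of jumps close up.
By the table in Proposition \ref{dictionary}, they give the following relations, up to cyclic permutation and inversion.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Case 1, one triangle & $R_1^p=R_2^p=(P^{-1}J)^k=1$\\
Case 1, commuting jumps & $PR_1=R_2P$,\quad $JR_1=R_2J$\\
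Case 2 & $J^3=P^{-1}R_1R_2=1$\\
Case 3 & $P^{3d}=1$ or $(R_2R_1J)^l=1$\\ \hline
\end{tabular}
\end{center}
So the abstract group $G$ with the stated presentation maps onto $\Gamma$.
Repeat the proof with the elements of $G$ in place of frames, each carrying the frame of its image, and with jumps given by left multiplication by the generators.
The circuits above still close up, so the argument applies unchanged.
It shows that distinct elements of $G$ carry disjoint sets $D(f)$. Hence $G\to\Gamma$ is injective.
\end{proof}

\section{Previously known cases}\label{known}

We end by relating our description to the earlier ones. Nothing in this section is used in the proofs.

The first and third rows of the table in Theorem \ref{mainthm} give the polyhedra of \cite{BP} and \cite{Par}.
The second row covers the groups of \cite{DFP}, whose sides are compared with those of $D$ in \cite[Section 9.2]{Pas}.

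The side of $D$ lying in the bisector called $B(g)$ in \cite{Pas} is the set where the jump from $F$ to $Fg$ is level.
The two-dimensional faces of $W$ are the ridges in Giraud discs, given by $\beta_j=b_j$, and the ridges in the complex lines $L_{*j}=\{s_j=0\}$.
They correspond to Cases 2 and 3 of Proposition \ref{local}, while Case 1 covers all the ridges through $\z_1$ or $\z_2$.
When all four corners are truncated, $W$ has $12$ vertices, $18$ edges and $8$ faces.
Each apex adds one vertex, $4$ edges, $6$ ridges and $4$ sides.
This recovers the $14$ vertices, $26$ edges, $20$ ridges and $8$ sides listed in \cite{Pas}.

Cone metrics enter as follows.
On each side $s_j$ of a quadrilateral in $D$, erect an isosceles triangle with apex $v_j$ and apex angle $2b_j$, pointing inwards if $b_j<\pi/2$ and outwards if $b_j>\pi/2$.
Replace the side by the two legs and glue these together.
The result is a sphere of area $Q/4$, with curvature $2b_j$ at $v_j$ and a fifth cone point $v_*$ coming from the four corners.
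The legs are the cuts of the star unfolding from $v_*$, and a jump replaces one cut by another path from $v_*$ to the same cone point.

\begin{thebibliography}{DFP05}

\bibitem[AGS11]{AGS}
S.~Anan'in, C.~H. Grossi and J.~C.~C. da Silva.
Poincar\'e's polyhedron theorem for cocompact groups in dimension 4.
arXiv:1112.5740.

\bibitem[AO92]{AO}
B.~Aronov and J.~O'Rourke.
Nonoverlap of the star unfolding.
\emph{Discrete Comput. Geom.}, 8:219--250, 1992.

\bibitem[BE88]{BE}
B.~H. Bowditch and D.~B.~A. Epstein.
Natural triangulations associated to a surface.
\emph{Topology}, 27:91--117, 1988.

\bibitem[BP15]{BP}
R.~K. Boadi and J.~R. Parker.
Mostow's lattices and cone metrics on the sphere.
\emph{Adv. Geom.}, 15:27--53, 2015.

\bibitem[DFP05]{DFP}
M.~Deraux, E.~Falbel and J.~Paupert.
New constructions of fundamental polyhedra in complex hyperbolic space.
\emph{Acta Math.}, 194:155--201, 2005.

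\bibitem[DM86]{DM}
P.~Deligne and G.~D. Mostow.
Monodromy of hypergeometric functions and non-lattice integral monodromy.
\emph{Publ. Math. IH\'ES}, 63:5--89, 1986.

\bibitem[EP94]{EP}
D.~B.~A. Epstein and C.~Petronio.
An exposition of Poincar\'e's polyhedron theorem.
\emph{Enseign. Math.}, 40:113--170, 1994.

\bibitem[For81]{For}
O.~Forster.
\emph{Lectures on Riemann surfaces}.
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem[Gol99]{Gol}
W.~M. Goldman.
\emph{Complex hyperbolic geometry}.
Oxford University Press, 1999.

\bibitem[Mos80]{Mos80}
G.~D. Mostow.
On a remarkable class of polyhedra in complex hyperbolic space.
\emph{Pacific J. Math.}, 86:171--276, 1980.

\bibitem[Mos86]{Mos86}
G.~D. Mostow.
Generalized Picard lattices arising from half-integral conditions.
\emph{Publ. Math. IH\'ES}, 63:91--106, 1986.

\bibitem[Par06]{Par}
J.~R. Parker.
Cone metrics on the sphere and Livn\'e's lattices.
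\emph{Acta Math.}, 196:1--64, 2006.

\bibitem[Par09]{survey}
J.~R. Parker.
Complex hyperbolic lattices.
In \emph{Discrete groups and geometric structures}, Contemp. Math. 501, pages 1--42, 2009.

\bibitem[Pas15]{Pas}
I.~Pasquinelli.
Deligne-Mostow lattices with three fold symmetry and cone metrics on the sphere.
arXiv:1509.05320.

\bibitem[Pas17]{Pas2}
I.~Pasquinelli.
Fundamental polyhedra for all Deligne-Mostow lattices in $PU(2,1)$.
arXiv:1708.05267.

\bibitem[Riv94]{Riv}
I.~Rivin.
Euclidean structures on simplicial surfaces and hyperbolic volume.
\emph{Ann. of Math.}, 139:553--580, 1994.

\bibitem[Thu98]{Thu}
W.~P. Thurston.
Shapes of polyhedra and triangulations of the sphere.
In \emph{The Epstein birthday schrift}, Geom. Topol. Monogr. 1, pages 511--549, 1998.

\bibitem[Zha12]{Zhao}
T.~Zhao.
New construction of fundamental domains for certain Mostow groups.
\emph{Pacific J. Math.}, 259:209--256, 2012.

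\end{thebibliography}
\end{document}
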